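\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Small roots of multivariate congruences]{Small roots of multivariate congruences over polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In several variables, Coppersmith's method for finding small roots of congruences rests on an independence heuristic, and its range shrinks as the degree of the congruence grows. We remove both limitations over $\F_q[t]$ in large characteristic. For a random congruence of any fixed degree $\delta$ modulo a polynomial of degree $n$, a planted root with $\sum\deg x_i\le(1-\e)n$ can provably be found in polynomial time. This range is optimal, whereas the heuristic lattice bound is $n/\delta$. We also reach the optimal range for systems of congruences and for unknown divisors of the modulus.

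These results come from worst-case theorems. In particular, a system of bounded degree over $k[t]$ has only polynomially many solutions of degree at most $n$ that are infinitesimally rigid with a margin of $\e n$, although the Bezout bound is exponential in $n$. The reason is that all such solutions satisfy common differential equations of bounded order.
\end{abstract}

\maketitle

\section{Introduction}

Coppersmith's theorem \cite{cop} finds in polynomial time all integers $|x|\le N^{1/\delta}$ at which a given monic polynomial of degree $\delta$ vanishes modulo $N$. It has a counterpart over the ring $k[t]$, where size is measured by degree. For an unknown divisor of the modulus, this counterpart contains the Guruswami--Sudan list decoding algorithm \cite{ch:ideal}.

We study the problem in several variables over $k[t]$: \emph{given $r$ congruences of bounded degree in $m$ unknown polynomials, modulo a polynomial $N$ of degree $n$ or an unknown divisor of $N$, for which bounds $\deg x_i\le n_i$ can the roots be found in polynomial time?} A modulus of degree $a$ imposes $ra$ conditions on the coefficients of $x$. The most that one can hope for is therefore the range $\sum n_i<ra$.

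A multivariate version of the lattice method was proposed in \cite{cop}. It was developed by Jutla \cite{jutla}, Jochemsz and May \cite{jm}, Herrmann and May \cite{hm} and, over both $\mathbb Z$ and $k[t]$, by Cohn and Heninger \cite{ch:acd}. It falls short in two ways. First, it assumes that the polynomials produced by lattice reduction are algebraically independent. This can fail \cite{chhs}, and rigorous substitutes are known only in special situations (see e.g.\ \cite{bks}). Second, even with this assumption it stops well before the limit above. For one general congruence of total degree $\delta$ modulo $N$ it requires $\sum n_i<n/\delta$.

For Reed--Solomon decoding, which is a problem in one unknown, the lattice bound was recently overcome by Brakensiek, Chen, Putterman, Zhang and Zheng \cite{bcpzz}; see also Jeronimo \cite{jeronimo}. Their result is quoted as Theorem~\ref{thm:rs} below. They interpolate a differential equation from candidate values of the unknown at the roots of $N$. With fewer congruences than unknowns there are no such candidate values: at each root of $N$ we are only given a variety of positive dimension.

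Our main result is a rigorous algorithm that works in the optimal range, for any fixed number of unknowns and any fixed degree, when the characteristic exceeds $n$. It finds every root satisfying an explicit linear nondegeneracy condition. We prove that this condition holds for random instances throughout the optimal range. The statements are given in \S\ref{sec:results}, and the applications to random congruences and to sections of fibered surfaces are in \S\ref{sec:applications}.

\subsection{Setting and notation}

Let $k$ be a field with algebraic closure $\bar k$, and let $K=k(t)$. The degree of a rational function is the degree of its numerator minus that of its denominator. The degree of a vector or matrix is the largest degree of an entry. We write $x^{(j)}$ for the Hasse derivative, defined by $x(t+T)=\sum_jx^{(j)}(t)T^j$.

We fix positive integers $m,r,\delta$ and a number $0<\e<1$. Implied constants may depend on these, except that in $\exp(O(1/\e))$ the constant depends only on $m,r,\delta$. Over $\F_q$, \emph{polynomial time} refers to a randomized algorithm that is always correct and has expected running time polynomial in $n$ and $\log q$.

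A \emph{system of size $n$} is a tuple $F=(F_1,\ldots,F_r)$ of polynomials in $k[t][X_1,\ldots,X_m]$, of degree at most $\delta$ in $X$ and at most $n$ in $t$, together with integers $0\le n_1,\ldots,n_m\le n$. A vector $x\in k[t]^m$ is \emph{small} if $\deg x_i\le n_i$ for all $i$. It is a \emph{solution} if it is small and $F(x)=0$. Let $J=\partial F/\partial X$ be the Jacobian matrix. For a solution $x$ and an integer $h\ge1$ put
\begin{equation}
 T_h(x):=\{v\in k[t]^m:\ J(x)v=0,\ \deg v_i<n_i+h\text{ for all }i\}.
\end{equation}
We call $x$ \emph{$h$-rigid} if $T_h(x)=0$.

Comparing coefficients turns $F(x)=0$ into a polynomial system in $O(n)$ scalar unknowns. Its reduced isolated points are exactly the $1$-rigid solutions, so by Bezout's theorem there are at most $\delta^{O(n)}$ of them. Exponential growth does occur.

\begin{Ex}\label{ex:exp}
Let $N$ be a product of $n\ge2$ distinct linear factors. Take $F=X_1^2-X_1-NX_2$ with $n_1=n-1$ and $n_2=n-2$. Interpolating the values $0,1$ at the roots of $N$ gives $2^n$ solutions. For each of them, $J(x)v=0$ forces $N\mid v_1$. Hence all of them are $1$-rigid.
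\end{Ex}

The closest earlier result can be stated as follows.

\begin{Thm}[\cite{bcpzz}]\label{thm:rs}
Fix $0<\theta<1$. Let $N\in\F_p[t]$ be a product of $n$ distinct linear factors, and let $y\in\F_p[t]$. Then all $x$ with $\deg x<\theta n$ and $\deg\gcd(N,x-y)\ge(\theta+\e)n$ can be listed in time polynomial in $p$.
\end{Thm}

\subsection{Statement of the results}\label{sec:results}

From now on $h$ is an integer with $\e n\le h\le n$. We begin with exact equations.

\begin{Thm}\label{thm:exact}
Let $k$ have characteristic zero or greater than $n$. A system of size $n$ has $O(n^\kappa)$ solutions that are $h$-rigid, where $\kappa=\exp(O(1/\e))$. If $k=\F_q$ they can be listed in polynomial time.
\end{Thm}

Now let $N\in k[t]$ have degree $n$. A divisor $A$ of $N$ is \emph{unitary} if it is coprime to $N/A$. Thus $N$ itself is unitary, and so is every divisor of a squarefree $N$. A small vector $x$ is an \emph{$h$-rigid root} of $(F,N)$ if for some unitary divisor $A$ we have $F(x)\equiv0\pmod A$, and no nonzero $v\in k[t]^m$ satisfies
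\begin{equation}\label{eq:rigid-root}
 J(x)v\equiv0\pmod A,\qquad \deg v_i<n_i+h\quad(i=1,\ldots,m).
\end{equation}
The divisor $A$ may depend on $x$ and is not part of the input.

\begin{Thm}\label{thm:roots}
Let $k$ have characteristic zero or greater than $n$. Let $F$ be a system of size $n$ and let $\deg N=n$. Then $(F,N)$ has $O(n^\kappa)$ roots that are $h$-rigid, where $\kappa=\exp(O(1/\e))$. If $k=\F_q$ they can be listed in polynomial time.
\end{Thm}

For $m=r=1$ and $F=X-y$, rigidity just says that $\deg A\ge n_1+h$, and we are back in the situation of Theorem~\ref{thm:rs}. In general, a root is rigid with high probability as soon as the linear terms of $F$ are random.

\begin{Cor}\label{cor:random}
Let $\F_q$ have characteristic greater than $n$, where $n\ge2m/\e$. Let $\deg N=n$, and let $A$ be a unitary divisor of $N$ of degree $a$. Suppose that
\begin{equation}\label{eq:range}
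 n_1+\cdots+n_m\le ra-\e n,\qquad \max_i n_i\le a-\e n.
\end{equation}
Fix any small vector $x$, and fix the terms of $F$ of degree at least two in $X$ arbitrarily. Choose the $rm$ coefficients of the linear terms independently and uniformly among the polynomials of degree less than $n$. Then choose constant terms of degree at most $n$ so that $F(x)\equiv0\pmod A$.

Given $F$, $N$ and the $n_i$, one can compute in polynomial time a list that contains $x$ with probability at least $1-2^nq^{-\e n/2}$.
\end{Cor}

Since $q>n$, this probability tends to one. The range \eqref{eq:range} is optimal: if $\sum n_i\ge ra+\e n$ or $\max n_i\ge a+\e n$, then the expected number of small roots modulo $A$ is at least $q^{\e n}$ (see Remark~\ref{rem:sharp}).

Both theorems are deduced from the following statement, which holds in every characteristic.

\begin{Thm}\label{thm:ode}
There are $d=\exp(O(1/\e))$ and $D$, depending only on $m,r,\delta,\e$, with the following property. Let $F$ be a system of size $n$ over any field $k$, and let $1\le f\le m$. Then there is a nonzero polynomial $R$ over $k[t]$, of degree at most $D$ in its $f(d+1)$ variables, such that
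\[
 R\big((x_i^{(j)})_{1\le i\le f,\ 0\le j\le d}\big)=0
\]
for every solution $x\in\bar k[t]^m$ with $\dim_{\bar k}T_h(x)\le(f-\frac12)h$. One can compute $R$ with polynomially many operations in $k$.
\end{Thm}

\begin{Rem}
The bound in Theorem~\ref{thm:exact} cannot be replaced by a constant. Over $\F_p$ with $p$ odd, let $n=p-1$ and $n_1=n_2=n/2$. The equation $X_1^3-X_1=(t^n-1)X_2$ has $p$ solutions with $x_1=(t+c)^{n/2}$, $c\in\F_p$, and they are $(n/2)$-rigid.

Some restriction on the characteristic is also needed, for the same reason as in list recovery \cite{gr}. Over $\F_n$ with $n=2^\nu$, consider $X_1^2-X_1=(t^n-t)X_2$ with $n_1=5n/8$ and $n_2=n/4$. The reductions modulo $t^n-t$ of $\sum_{2\le i<\nu/2}\Tr(c_it^{1+2^i})$, $c_i\in\F_n$, give $n^{\Omega(\log n)}$ solutions, and they are $(3n/8)$-rigid.
\end{Rem}

The exponents in our running times are very large, and we make no claim of practical efficiency. The proof differentiates with respect to $t$, so it says nothing about congruences over $\mathbb Z$.

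\subsection{Reduced bases}

We use column reduction of polynomial matrices in the following form.

\begin{Fact}[{\cite[\S6.3]{kailath}}]\label{fact:reduce}
Let $M$ be a matrix over $K$ with $l$ linearly independent columns. There are $\Gamma\in\GL_l(k[t])$ and integers $e_1,\ldots,e_l$ such that $M\Gamma\diag(t^{-e_i})$ has degree at most zero and its value at $t=\infty$ has rank $l$. They can be computed with polynomially many operations in $k$.
\end{Fact}

We need three immediate consequences. First, $\deg(M\Gamma c)=\max_i(e_i+\deg c_i)$ for $c\in K^l$. Second, $M\Gamma\diag(t^{-e_i})$ has a left inverse of degree at most zero. Third, $\sum e_i=\deg\det M$ when $M$ is square.

\subsection{Outline of the proof}

\subsubsection{The derivatives of a rigid solution}
Differentiating $F(x)=0$ expresses $J(x)x^{(j)}$ through lower derivatives. If $x$ is $h$-rigid, then in a suitable basis of $k[t]^m$ this determines $x^{(j)}$ up to an error of degree at most $-h$. The basis depends on $x$, so we treat it as an additional unknown. It is never differentiated, and the same basis serves for every $j$.

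\subsubsection{A harmonic sum}
We obtain polynomial points in a region that is long in a bounded number of directions and thin in all the others. The $j$-th derivative enters with weight proportional to $j$. A determinant computation shows that the long directions cost $O(n)$, while the $j$-th derivative gains about $h/j$. Since $\sum1/j$ diverges, the gain eventually wins. We use an entire reduced basis of auxiliary polynomials, and we follow their multiplicities and leading monomials. This is what replaces the independence heuristic.

The idea of passing the lattice bound by interpolating in unknown derivatives is due to \cite{bcpzz}. The harmonic sum plays a similar role in the construction of jet differentials by Green and Griffiths \cite{gg} and Demailly \cite{demailly}. The determinant computation is in the spirit of \cite{cop} and of Bombieri and Pila \cite{bp}.

\subsubsection{Solving the differential equations}
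A solution of a differential equation of bounded order is determined by boundedly many initial values. Bezout's theorem is therefore applied in bounded dimension, where it gives a polynomial bound. Counting diophantine solutions by way of differential equations goes back to Buium \cite{buium} and Hrushovski and Pillay \cite{hp}. The form that we need is close to arguments of Kopparty \cite{kopparty}, Jeronimo \cite{jeronimo} and Huang \cite{huang}, and we include a proof.

\section{Polynomial points in triangular regions}\label{sec:triangular}

In this section $z=(z_1,\ldots,z_s)$ are variables with integer weights $1\le\lambda_1\le\cdots\le\lambda_s$. The weight of $z^b$ is $\langle\lambda,b\rangle$, and the weight of a polynomial is the largest weight of its monomials. We write $|b|=\sum b_i$. Monomials are ordered lexicographically with $z_s>\cdots>z_1$.

Let $\Phi=(\Phi_1,\ldots,\Phi_s)$ be given by
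\begin{equation}\label{eq:triangular}
 \Phi_i=z_i+\varphi_i,\qquad \varphi_i\in K[z_1,\ldots,z_{i-1}]\text{ of weight at most }\lambda_i,
\end{equation}
and let $\rho_1,\ldots,\rho_s\ge-h$ be integers. A point $\zeta\in\bar k[t]^s$ is \emph{admissible} if $\deg\Phi_i(\zeta)\le\rho_i$ for all $i$.

\subsection{Average exponents}

Put $w=2(s+1)\lambda_s$, and let $\cM$ be the set of exponent vectors of weight at most $w$. Let $V(y)$ be the number of exponent vectors of weight at most $y$. For a positive integer $\ell$ put $S(\ell)=\sum_{e\ge1}V(w-e\ell)$. Exactly $V(w-e\lambda_i)$ elements of $\cM$ have $b_i\ge e$, so
\begin{equation}\label{eq:average}
 \sum_{b\in\cM}b_i=S(\lambda_i)=a_iS(1),\qquad\text{where } a_i:=S(\lambda_i)/S(1).
\end{equation}
We have $a_1\ge\cdots\ge a_s$, and variables of equal weight have equal $a_i$.

\begin{Lem}\label{lem:average}
We have $1/(2\lambda_i)\le a_i\le1/\lambda_i$.
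\end{Lem}
\begin{proof}
Since $V$ is nondecreasing, grouping the terms of $S(1)$ into blocks of length $\lambda_i$ gives
\[
 \lambda_iS(\lambda_i)\le S(1)\le\lambda_iV(w)+\lambda_iS(\lambda_i).
\]
The first inequality is the upper bound. Also $\sum_{b\in\cM}(w-\langle\lambda,b\rangle)=S(1)$, so
\[
 wV(w)=S(1)+\sum_i\lambda_iS(\lambda_i)\le(s+1)S(1).
\]
Hence $\lambda_iV(w)\le S(1)/2$, and the second inequality gives the lower bound.
\end{proof}

\subsection{Relations with prescribed leading variables}

By \eqref{eq:triangular}, $\Phi^b$ equals $z^b$ plus smaller monomials of weight at most $\langle\lambda,b\rangle$. The $\Phi^b$ with $b\in\cM$ thus form a $K$-basis of the polynomials of weight at most $w$. The transition matrix to the monomial basis has determinant one. We put
\[
 \|Q\|:=\max_{b}\big(\deg c_b+\langle\rho,b\rangle\big)\qquad\text{for } Q=\sum_{b\in\cM}c_b\Phi^b.
\]

\begin{Lem}\label{lem:mult}
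Let $Q\in k[t][z]$ be nonzero of weight at most $w$. Then $Q$ vanishes to order at least $-\|Q\|/h$ at every admissible point.
\end{Lem}
\begin{proof}
Let $\zeta$ be admissible, and write $Q=\sum_b c'_b(\Phi-\Phi(\zeta))^b$. Each $c'_b$ is an integer combination of the terms $c_{b'}\Phi(\zeta)^{b'-b}$, where $b'\ge b$ coordinatewise. Hence
\[
 \deg c'_b\le\|Q\|-\langle\rho,b\rangle\le\|Q\|+h|b|.
\]
Let $\mu$ be the least value of $|b|$ with $c'_b\ne0$. Among the exponents attaining it, let $b$ be the lexicographically largest.

Each $\Phi_i(\zeta+z)-\Phi_i(\zeta)$ is $z_i$ plus a polynomial in earlier variables without constant term. So $Q(\zeta+z)$ has no terms of degree less than $\mu$, and its coefficient of $z^b$ is $c'_b$. But $Q(\zeta+z)$ has coefficients in $\bar k[t]$. Therefore $0\le\deg c'_b\le\|Q\|+h\mu$.
\end{proof}

Define
\begin{equation}\label{eq:theta}
 \Theta:=\sum_{i=1}^s a_i\Big(1+\frac{\rho_i}h\Big)\ge0.
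\end{equation}
We call a set $I\subset\{1,\ldots,s\}$ \emph{heavy} if $\sum_{i\in I}a_i>\Theta$.

\begin{Prop}\label{prop:leading}
For every heavy set $I$ there is a nonzero $P_I\in K[z]$ of weight at most $w$ that vanishes at all admissible points, and whose leading monomial involves only variables $z_i$ with $i\in I$.
\end{Prop}
\begin{proof}
Consider the matrix that takes the monomial coefficients of $Q$ to the vector $(t^{\langle\rho,b\rangle}c_b)_{b\in\cM}$, and apply Fact~\ref{fact:reduce} to it. We obtain a basis $Q_1,\ldots,Q_{V(w)}$ of the $k[t]$-module of polynomials in $k[t][z]$ of weight at most $w$, with
\[
 \sum_\nu\|Q_\nu\|=\sum_{b\in\cM}\langle\rho,b\rangle=S(1)\sum_i a_i\rho_i.
\]
Order it so that $\|Q_1\|\le\|Q_2\|\le\cdots$. By subtracting from each $Q_\nu$ a $K$-combination of its predecessors, we obtain nonzero polynomials $\widetilde Q_\nu$ with distinct leading monomials $z^{b(\nu)}$. The $b(\nu)$ then run through all of $\cM$. By Lemma~\ref{lem:mult} and the choice of ordering, $\widetilde Q_\nu$ vanishes to order at least $-\|Q_\nu\|/h$ at every admissible point.

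By \eqref{eq:average},
\[
 \sum_\nu\Big(-\frac{\|Q_\nu\|}h-\sum_{i\notin I}b(\nu)_i\Big)=S(1)\Big(\sum_{i\in I}a_i-\Theta\Big)>0.
\]
Choose $\nu$ for which the summand is positive. Let $P_I$ be obtained from $\widetilde Q_\nu$ by taking the Hasse derivative of order $b(\nu)_i$ in $z_i$ for every $i\notin I$. The total order of this derivative is less than $-\|Q_\nu\|/h$, so $P_I$ vanishes at all admissible points. The derivative preserves the order of those monomials that it does not annihilate. It takes $z^{b(\nu)}$ to $\prod_{i\in I}z_i^{b(\nu)_i}$ with coefficient one, and this is therefore the leading monomial of $P_I$.
\end{proof}

\subsection{Elimination}

\begin{Prop}\label{prop:eliminate}
Let $\psi_1,\ldots,\psi_l\in K[z]$ have degree at most two, with $\psi_\nu\in K[z_1,\ldots,z_{i(\nu)}]$. Suppose that
\[
 a_{i(1)}+\cdots+a_{i(l)}\ge\Theta+1.
\]
Then there is a nonzero $R\in k[t][Y_1,\ldots,Y_l]$ such that $R(\psi_1,\ldots,\psi_l)$ vanishes at all admissible points. Its degree in $Y$ is bounded in terms of $s,w,l$ alone.
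\end{Prop}
\begin{proof}
Put $C=2l(w+1)^s$ and $L=(2C)^s$. Consider the products $\prod_\nu\psi_\nu^{e_\nu}$ with $0\le e_\nu\le L^{a_{i(\nu)}}$. There are more than $L^{\Theta+1}$ such tuples of exponents. Define
\[
 \omega_i(b):=\sum_{j\ge i}(w+1)^jb_j.
\]
Only the $\psi_\nu$ with $i(\nu)\ge i$ contribute to $\omega_i$, and for these $a_{i(\nu)}\le a_i$. So every monomial $z^b$ of every such product satisfies
\begin{equation}\label{eq:omega}
 b_i\le\omega_i(b)\le CL^{a_i}\qquad(i=1,\ldots,s).
\end{equation}

Divide each product with remainder by the polynomials $P_I$ for all heavy $I$. This does not change its values at admissible points. All exponents occurring in $P_I$ are at most $w$, so no monomial of $P_I$ has a larger $\omega_i$ than the leading one. Hence division preserves \eqref{eq:omega}.

If $z^b$ occurs in a remainder, then $I=\{i:b_i\ge w\}$ is not heavy, since otherwise the leading monomial of $P_I$ would divide $z^b$. For a given $I$ there are at most $CL^{a_i}$ choices of $b_i$ when $i\in I$, and at most $w\le C$ choices when $i\notin I$. The remainders therefore lie in a space of dimension at most $2^sC^sL^\Theta=L^{\Theta+1}$. They are linearly dependent over $K$, and clearing denominators in a dependence gives $R$.
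\end{proof}

\begin{Rem}\label{rem:compute}
For fixed $s,w,l$, the construction of $R$ consists of one column reduction of a matrix of bounded size and a bounded number of arithmetic operations in $K$.
\end{Rem}

\section{From algebraic to differential equations}

Throughout this section $F$ is a system of size $n$. We put
\[
 n_*=(\delta+2)n,\qquad H=m(\delta+4)n.
\]

\subsection{A basis adapted to a solution}

\begin{Lem}\label{lem:frame}
Let $x\in\bar k[t]^m$ be a solution. There are integers $\gamma_1,\ldots,\gamma_m\ge0$ with sum $\dim T_h(x)$, and matrices $\Gamma\in\GL_m(\bar k[t])$ and $E\in\bar k[t]^{m\times r}$ of degree at most $H$, such that for every small $v$,
\begin{equation}\label{eq:frame}
 \deg\big(\Gamma^{-1}v-t^{-n_*}EJ(x)v\big)_i\le\gamma_i-h\qquad(i=1,\ldots,m).
\end{equation}
\end{Lem}
\begin{proof}
Let $\Delta=\diag(t^{-n_i-h})$. Apply Fact~\ref{fact:reduce} over $\bar k$ to the $(m+r)\times m$ matrix $M$ obtained by placing $\Delta$ above $J(x)$, and put $\gamma_i=\max(0,-e_i)$. A polynomial of negative degree is zero, so $T_h(x)$ is the set of polynomial vectors $v$ with $\deg Mv<0$. Hence $\dim T_h(x)=\sum\gamma_i$. A nonzero polynomial vector $v$ has $\deg\Delta v\ge-2n$, so $\gamma_i\le2n$.

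Take a left inverse of $M\Gamma\diag(t^{-e_i})$ of degree at most zero, and multiply it on the left by $\diag(t^{-e_i})$. The result is a left inverse of $M\Gamma$. Thus
\[
 \Gamma^{-1}=C_1\Delta+C_2J(x),
\]
where the $i$-th rows of $C_1$ and $C_2$ have degree at most $\gamma_i$. As $\deg J(x)\le\delta n$, we get $\deg\Gamma^{-1}\le n_*$. Since $\det\Gamma$ is a nonzero constant, Cramer's rule gives $\deg\Gamma\le(m-1)n_*\le H$.

Expand $C_2$ as a Laurent series in $1/t$, and let $E$ be the polynomial part of $t^{n_*}C_2$. Then $\deg E\le n_*+2n\le H$. For small $v$ we have
\[
 \Gamma^{-1}v-t^{-n_*}EJ(x)v=C_1\Delta v+(C_2-t^{-n_*}E)J(x)v.
\]
The $i$-th entry of the first term has degree at most $\gamma_i-h$. The second term has degree less than $-n_*+(\delta+1)n=-n\le-h$.
\end{proof}

\subsection{The prolonged system}

Let $W_0,W_1,\ldots$ be $m$-tuples of variables. For $j\ge1$, the coefficient of $T^j$ in $F(t+T,\sum_iW_iT^i)$ has the form
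\[
 J(W_0)W_j+G_j(W_0,\ldots,W_{j-1}),
\]
where $G_j$ has coefficients in $k[t]$. A monomial of $G_j$ is a product of at most $\delta$ variables. Those not belonging to $W_0$ have orders $j_1,\ldots,j_\ell$, where $\ell\ge0$, $1\le j_\nu<j$ and $\sum j_\nu\le j$. These conditions imply
\begin{equation}\label{eq:orders}
 \sum_{\nu=1}^\ell(2j_\nu-1)\le2j-2.
\end{equation}
Indeed, this is trivial for $\ell=0$. It follows from $j_1<j$ when $\ell=1$, and from $\sum j_\nu\le j$ when $\ell\ge2$. Every solution $x$ satisfies
\begin{equation}\label{eq:prolong}
 G_j(x^{(0)},\ldots,x^{(j-1)})=-J(x)x^{(j)}.
\end{equation}

We now specify the variables $z$ of \S\ref{sec:triangular}. The first $s_0=m+m^2+mr$ of them have weight one. They are the entries of a vector $\mathbf x$, an $m\times m$ matrix $\mathbf\Gamma$ and an $m\times r$ matrix $\mathbf E$. They are followed by $m$-tuples $\xi_1,\ldots,\xi_d$, where the entries of $\xi_j$ have weight $(\delta+1)(2j-1)$. Let $\Phi$ be the identity on the first $s_0$ variables, and let its block corresponding to $\xi_j$ be
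\begin{equation}\label{eq:phi}
 \xi_j+t^{-n_*}\,\mathbf E\,G_j(\mathbf x,\mathbf\Gamma\xi_1,\ldots,\mathbf\Gamma\xi_{j-1}).
\end{equation}

\begin{Lem}\label{lem:weights}
The map $\Phi$ satisfies \eqref{eq:triangular}.
\end{Lem}
\begin{proof}
The second term of \eqref{eq:phi} involves only variables preceding $\xi_j$. Each of its monomials contains one entry of $\mathbf E$, at most $\delta$ entries of $\mathbf x$ and $\mathbf\Gamma$ together, and one entry from each of $\xi_{j_1},\ldots,\xi_{j_\ell}$. By \eqref{eq:orders} its weight is at most $(\delta+1)+(\delta+1)(2j-2)=(\delta+1)(2j-1)$.
\end{proof}

\subsection{The differential equation}

\begin{proof}[Proof of Theorem~\ref{thm:ode}]
Let $x$ be a solution with $\dim T_h(x)\le(f-\frac12)h$, and take $\gamma_i,\Gamma,E$ from Lemma~\ref{lem:frame}. Put $g_i=\lceil4m\gamma_i/h\rceil$. Then $g=(g_1,\ldots,g_m)$ is a vector of nonnegative integers with $\sum g_i\le4m(f-\frac14)$. The number of such vectors is bounded in terms of $m$. It therefore suffices to construct $R$ for each $g$ and to take the product.

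Fix $g$. Put $\rho=H$ for each of the first $s_0$ variables, and $\rho=\lfloor g_ih/(4m)\rfloor-h$ for the $i$-th entry of each $\xi_j$. The latter number is at least $\gamma_i-h$. Consider the polynomial point
\[
 \zeta=\big(x,\ \Gamma,\ E,\ \Gamma^{-1}x^{(1)},\ldots,\Gamma^{-1}x^{(d)}\big).
\]
By \eqref{eq:prolong}, the value of \eqref{eq:phi} at $\zeta$ is $\Gamma^{-1}x^{(j)}-t^{-n_*}EJ(x)x^{(j)}$. The vector $x^{(j)}$ is small, so \eqref{eq:frame} shows that $\zeta$ is admissible. Note that $\Phi$ and $\rho$ do not depend on $x$.

Let $\alpha_j$ be the common value of the numbers $a_i$ on the block $\xi_j$, and let $\alpha=\sum_{j=1}^d\alpha_j$. By Lemma~\ref{lem:average} and \eqref{eq:theta},
\[
 \alpha\ge\frac{\log d}{4(\delta+1)},\qquad
 \Theta\le s_0\Big(1+\frac{m(\delta+4)}\e\Big)+\Big(f-\frac14\Big)\alpha.
\]
Choose the least $d$ with
\[
 \log d\ge16(\delta+1)\Big(1+s_0+\frac{s_0m(\delta+4)}\e\Big).
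\]
Then $f\alpha\ge\Theta+1$. Apply Proposition~\ref{prop:eliminate} to the $fd$ quadratic polynomials $(\mathbf\Gamma\xi_j)_i$ with $1\le i\le f$ and $1\le j\le d$. Their values at $\zeta$ are the $x_i^{(j)}$, so we obtain the required $R$. All the data have numerators and denominators of degree $O(n)$ in $t$, and the last claim follows from Remark~\ref{rem:compute}.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Systems in a bounded number of variables}

A common zero of $l$ polynomials in $l$ variables is \emph{nonsingular} if their differentials are independent there. We recall a standard way to find such zeros.

\begin{Lem}\label{lem:zeros}
Fix $l$, and let $g_1,\ldots,g_l\in k[c_1,\ldots,c_l]$ have degree at most $M$, where $M\ge1$. They have at most $M^l$ nonsingular common zeros. If $k=\F_q$, those lying in $k^l$ can be listed in time polynomial in $M$ and $\log q$.
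\end{Lem}
\begin{proof}
The first claim is Bezout's theorem. For the second, fix $i$ and put $L=((l+1)M)^l+1$. The $L^{l+1}$ products $g^\beta c_i^e$ with all exponents less than $L$ lie in a space of dimension at most $((l+1)LM)^l<L^{l+1}$. Linear algebra therefore finds a nontrivial identity $\sum_\beta\Omega_\beta(c_i)g^\beta=0$.

Choose $\beta$ with $\Omega_\beta\ne0$ and $|\beta|$ minimal. Expand the identity at a nonsingular zero and take the terms of order $|\beta|$. As the differentials of $g_1,\ldots,g_l$ are independent, $\Omega_\beta$ vanishes at the $i$-th coordinate of the zero. Univariate root finding thus leaves fewer than $L$ candidates for each coordinate, and we test all combinations.
\end{proof}

\subsection{Initial values}

Let $F$ be a system of size $n$, and let $\cL$ be a collection of $O(n)$ linear functionals $k[t]^r\to k$. We say that a small vector $x$ is \emph{$\cL$-regular} if no nonzero small $v$ satisfies $\ell(J(x)v)=0$ for all those $\ell\in\cL$ with $\ell(F(x))=0$.

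If $n$ is bounded, then $x$ has a bounded number $l$ of coefficients, and an $\cL$-regular vector is a nonsingular zero of some $l$ of the polynomials $\ell\circ F$. By Lemma~\ref{lem:zeros} there are then $O(1)$ such vectors, and they can be listed. For large $n$ we use differential equations.

\begin{Prop}\label{prop:solve}
Fix $d$ and $D$, and let $k$ have characteristic zero or greater than $n$. Let $R_1,\ldots,R_m\in k[t][Y_0,\ldots,Y_d]$ be nonzero of degree at most $D$ in $Y$. Then $O(n^{2m(d+1)})$ of the $\cL$-regular vectors satisfy
\[
 R_i(x_i^{(0)},\ldots,x_i^{(d)})=0\qquad(i=1,\ldots,m).
\]
Over $\F_q$ they can be listed in time polynomial in $n$, $\log q$ and $\max_i\deg_tR_i$.
\end{Prop}
\begin{proof}
We may assume $n\ge D$. Starting from $R_i$, differentiate repeatedly with respect to the highest variable $Y_e$ that occurs. The characteristic is zero or exceeds $D$, so every polynomial in this chain is nonzero. After at most $D$ steps we reach an element of $k[t]$. Hence some member $P(t,Y_0,\ldots,Y_e)$ of the chain vanishes on the derivatives of $x_i$, while its successor $P'=\partial P/\partial Y_e$ does not. Choose $t_0\in\bar k$, the same for all $i$, at which the polynomial $P'(t,x_i^{(0)},\ldots,x_i^{(e)})$ is nonzero.

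Write $x_i(t_0+T)=\sum_j c_jT^j$, and put $\sigma=P'(t_0,c_0,\ldots,c_e)$. For $1\le j\le n_i-e$, the coefficient of $T^j$ in the equation $P=0$ reads
\[
 \binom{e+j}{e}\,\sigma\,c_{e+j}+\Psi_j(c_0,\ldots,c_{e+j-1})=0.
\]
The binomial coefficient is nonzero in $k$ because $e+j\le n$. Each monomial of $\Psi_j$ has degree at most $D$. Its factors other than $c_0,\ldots,c_e$ have the form $c_{e+j_\nu}$, where the $j_\nu$ satisfy \eqref{eq:orders}. By induction on $j$, we get
\[
 c_{e+j}=U_j(c_0,\ldots,c_e)/\sigma^{2j-1},\qquad\deg U_j\le(2j-1)D,
\]
with polynomials $U_j$ that depend only on $P$ and $t_0$. We take $c_0,\ldots,c_e$ as parameters for $x_i$. If $e\ge n_i$ we simply take $c_0,\ldots,c_{n_i}$, and no denominator is needed.

Doing this for every $i$ gives a rational map of degree $O(n)$ from an affine space of dimension $l\le m(d+1)$ to the space of small vectors. It depends only on $t_0$ and on the chosen members of the $m$ chains. The vector $x$ is its value at a point where the denominators do not vanish. Its differential there is injective, since the parameters are among the Taylor coefficients of the image.

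Pull back the functions $\ell\circ F$ by this map and clear denominators. We get $O(n)$ polynomials of degree $O(n)$ in $l$ variables. Since $x$ is $\cL$-regular, its parameters form a nonsingular zero of some $l$ of them. Any finite set of vectors $x$ admits a common $t_0$. There are at most $D^m$ choices from the chains and $O(n^l)$ choices of $l$ polynomials. Each choice gives $O(n^l)$ nonsingular zeros, and the count follows.

Over $\F_q$, at most $m(\max_i\deg_tR_i+Dn)$ values of $t_0$ are excluded for a given $x$. We try more values than this, passing to a small extension of $\F_q$ if necessary. For each of them we run through all the choices above and apply Lemma~\ref{lem:zeros}. The $U_j$ have boundedly many variables and degree $O(n)$, so they can be computed in polynomial time. Finally we test each candidate by substitution and linear algebra.
\end{proof}

\subsection{Exact equations and congruences}

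\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\cL$ consist of the coefficients of $1,t,\ldots,t^{(\delta+1)n}$ in each of the $r$ entries. An $h$-rigid solution is $\cL$-regular. Apply Theorem~\ref{thm:ode} with $f=1$ to each coordinate in turn, and then apply Proposition~\ref{prop:solve}.
\end{proof}

For an unknown divisor we must introduce an auxiliary unknown, which destroys rigidity in one direction. This is the reason for allowing $f=2$ in Theorem~\ref{thm:ode}.

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Factor $N$ into powers of distinct irreducible polynomials. Let $\cL$ consist of the coefficients of the remainders of the $r$ entries modulo each of these powers. A unitary divisor is, up to a constant, a product of some of the powers. Hence every $h$-rigid root is $\cL$-regular. We may therefore assume that $n$ is large, and it remains to find differential equations.

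Consider the system
\begin{equation}\label{eq:aux}
 Z_0F_j(X)-NZ_j=0\qquad(j=1,\ldots,r)
\end{equation}
in the $m+r+1$ unknowns $X,Z_0,\ldots,Z_r$. We regard it as a system of degree $\delta+1$ and size $n'=(\delta+2)n$, with $\e/(\delta+2)$ in place of $\e$. Let $d$ be the order that Theorem~\ref{thm:ode} provides for these parameters. As $n$ is large, $h\ge2d$. For a given $b\in\{0,\ldots,n\}$ we impose the degree bounds $n_i$ on $X_i$, $b+d$ on $Z_0$, and $n'$ on $Z_1,\ldots,Z_r$.

Let $x$ be an $h$-rigid root with divisor $A$. Put $B=N/\gcd(N,F_1(x),\ldots,F_r(x))$ and $b=\deg B$. Since $B$ divides $N/A$, it is coprime to $A$. Let $c\in\bar k[t]$ be nonzero, of degree at most $d$, and coprime to $A$. Then
\[
 x_c=\big(x,\ cB,\ cBF(x)/N\big)
\]
is a solution of \eqref{eq:aux} within the degree bounds. An element $(v,v_0,v')$ of $T_h(x_c)$ satisfies
\[
 cB\,J(x)v+v_0F(x)=Nv'.
\]
Reducing modulo $A$ gives $J(x)v\equiv0\pmod A$. Condition \eqref{eq:rigid-root} is linear, so it has no nonzero solution over $\bar k$ either, and hence $v=0$. It follows that $B\mid v_0$, and $v_0$ determines $v'$. Since $\deg v_0<b+d+h$, we obtain
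\[
 \dim T_h(x_c)\le d+h\le\tfrac32h.
\]

Apply Theorem~\ref{thm:ode} with $f=2$ to the unknowns $X_i$ and $Z_0$. It gives a nonzero $R$, depending on $i$ and $b$ but not otherwise on $x$ or $c$, such that
\[
 R\big(x_i^{(0)},\ldots,x_i^{(d)};\ (cB)^{(0)},\ldots,(cB)^{(d)}\big)=0.
\]
The permitted $c$ form a dense open subset of $\bar k^{d+1}$, so this is a polynomial identity in the coefficients of $c$. The linear map from these coefficients to $((cB)^{(j)})_{j\le d}$ is invertible over $\bar k(t)$. Indeed, it is the unitriangular map $c\mapsto c(t+T)$ followed by multiplication by the unit $B(t+T)$ modulo $T^{d+1}$.

Now view $R$ as a polynomial in its second group of variables. We have shown that all its coefficients vanish on the derivatives of $x_i$. Let $R_i$ be any nonzero coefficient. Applying Proposition~\ref{prop:solve} for each of the $n+1$ values of $b$ completes the proof.
\end{proof}

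\section{Applications}\label{sec:applications}

\subsection{Random congruences}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Put $h=\lfloor\e n/(2m)\rfloor\ge\e n/(4m)$. By Theorem~\ref{thm:roots}, with $\e/(4m)$ in place of $\e$, it is enough to bound the probability that \eqref{eq:rigid-root} has a nonzero solution.

The matrix $J(x)$ is the matrix of linear coefficients plus a fixed matrix, so it is uniformly distributed modulo $A$. Fix $v\ne0$ with $\deg v_i<n_i+h$ for all $i$. Let $g=\gcd(A,v_1,\ldots,v_m)$ and $\gamma=\deg g$. Then $0\le\gamma<\gamma_*:=h+\max_in_i$. Modulo $A$, the vector $J(x)v$ is uniformly distributed on the $r$-tuples of multiples of $g$, so it vanishes with probability $q^{-r(a-\gamma)}$. The vectors $v$ with a given $g$ therefore contribute at most $q^{-\phi(\gamma)}$, where
\[
 \phi(\gamma)=r(a-\gamma)-\sum_i\max(0,n_i+h-\gamma).
\]
The function $\phi$ is concave. By \eqref{eq:range},
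\[
 \phi(0)\ge\e n-mh\ge\e n/2,\qquad \phi(\gamma_*)=r(a-\gamma_*)\ge\e n/2.
\]
Hence $\phi\ge\e n/2$ on $[0,\gamma_*]$. Since $A$ has at most $2^n$ monic divisors, the probability of failure is at most $2^nq^{-\e n/2}$.
\end{proof}

\begin{Rem}\label{rem:sharp}
For a nonzero small $v$, the nonlinear terms contribute a fixed multiple of $g$ to $F(x+v)-F(x)$. So $x+v$ is a root modulo $A$ with the same probability $q^{-r(a-\gamma)}$. In the range \eqref{eq:range}, the estimate above then shows that $x$ is the only small root modulo $A$, except with probability at most $2^nq^{-\e n/2}$. In particular, for $A=N$ the algorithm recovers $x$ itself.

On the other hand, $q^{-r(a-\gamma)}\ge q^{-ra}$. If $\sum n_i\ge ra+\e n$, the expected number of small roots is therefore at least $q^{\e n}$. If some $n_i\ge a+\e n$, then adding multiples of $A$ to $x_i$ always gives at least $q^{\e n}$ small roots.
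\end{Rem}

\subsection{Sections of fibered surfaces}

The \emph{section finding problem} asks for the polynomial solutions of degree at most $\ell$ of an equation $F(t,X_1,X_2)=0$ over a finite field. Akiyama, Goto and Miyake \cite{agm} based a cryptosystem on its presumed hardness. That system and its predecessor were broken by attacks that avoid finding the section \cite{fs,iv}. Theorem~\ref{thm:exact} addresses the problem itself when the fibers have bounded degree.

\begin{Cor}
Let $\F_q$ have characteristic greater than $n$. Let $F\in\F_q[t][X_1,X_2]$ have degree at most $\delta$ in $X$ and at most $n$ in $t$, and let $\ell\le n$. For a solution $x$ write $J(x)=(J_1,J_2)$. One can list in polynomial time all solutions of degree at most $\ell$ for which $J(x)\ne0$ and
\begin{equation}\label{eq:section}
 \deg J(x)-\deg\gcd(J_1,J_2)\ge\ell+\e n.
\end{equation}
\end{Cor}
\begin{proof}
The kernel of $J(x)$ in $\F_q[t]^2$ is generated by $(J_2,-J_1)/\gcd(J_1,J_2)$. Thus \eqref{eq:section} says exactly that $x$ is $\lceil\e n\rceil$-rigid for the bounds $n_1=n_2=\ell$.
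\end{proof}

Suppose that the affine surface is smooth, in the sense that $F$ and its three partial derivatives have no common zero. Along a section we have $\partial F/\partial t=-J_1x_1^{(1)}-J_2x_2^{(1)}$, so $\gcd(J_1,J_2)=1$. Condition \eqref{eq:section} then holds whenever $\ell\ge\e n$ and $\deg J(x)\ge2\ell$. For fibers of degree at least three and $\deg x_1=\deg x_2=\ell$, the last inequality can fail only through cancellation of leading terms.

\end{document}
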